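\documentclass[12pt]{article}
\usepackage[colorlinks,citecolor=blue]{hyperref}
\usepackage{amsmath, amsthm, amsfonts, amssymb}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{remark}
\newtheorem*{claim}{Claim}

\newcommand{\cs}{2^\omega}
\newcommand{\uh}{{\upharpoonright}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\N}{\mathcal{N}}
\renewcommand{\P}{\mathcal{P}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\tuple}[1]{\langle #1 \rangle}

\title{On the random sequences that compute a 1-generic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
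Bienvenu and Porter proved that every Demuth random sequence computes a 1-generic sequence. We weaken the hypothesis in several ways and show that the resulting theorems are sharp. For computable~$h$, passing the Demuth tests whose $n$-th component changes at most $h(n)$ times guarantees the computation of a 1-generic if and only if $\sum_n h(n)2^{-n}$ diverges. The Martin-L\"of random sequences that compute no 1-generic form a set of Hausdorff dimension zero, and none of them computes a function that is diagonally non-computable relative to~$\emptyset'$. The strongest possible statement, that every Martin-L\"of random of hyperimmune degree computes a 1-generic, is false even for high degrees. This follows from a new basis theorem: every nonempty $\Pi^0_1$ class without computable members has a high member below which all smaller degrees are hyperimmune-free.
\end{abstract}

\section{Introduction}

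Almost every infinite binary sequence computes a 1-generic sequence, and it is natural to ask how much randomness this takes. Refining a theorem of Kurtz~\cite{Kur}, Kautz~\cite{Kau} showed that 2-randomness is enough. Bienvenu and Porter~\cite{BP}, answering a question of Barmpalias, Day, and Lewis~\cite{BDL}, lowered this to Demuth randomness, which is, to our knowledge, the best result so far. Martin-L\"of randomness is not enough, and neither is weak 2-randomness. The known reason is one of growth: a 1-generic has hyperimmune degree, while a weakly 2-random sequence need not.

We show that very little of Demuth randomness is needed. A Martin-L\"of random sequence computes a 1-generic as soon as it eventually avoids a single list of predictions for its successive blocks, and the blocks may be as long as we please (Theorem~\ref{thm:blocks}). This yields the exact number of changes that Demuth tests must be allowed (Corollary~\ref{cor:threshold}), and it shows that the exceptional random sequences have Hausdorff dimension zero (Corollary~\ref{cor:dim}). A refinement of the argument gives a condition on the Turing degree alone: it suffices that the random sequence compute a function eventually different from every $\Delta^0_2$ function (Theorem~\ref{thm:delta2}).

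These results suggest that growth might be the only obstacle, so that a Martin-L\"of random would compute a 1-generic exactly when its degree is hyperimmune. We refute this. There is a weakly 2-random sequence that computes a function dominating all computable functions, and yet computes no 1-generic (Theorem~\ref{thm:basis} and Corollary~\ref{cor:high}). The same example shows that $\Delta^0_2$ cannot be replaced by $\omega$-c.a.\ in Theorem~\ref{thm:delta2}.

\section{Notation and background}

Our notation mostly follows~\cite{BP}, and standard results quoted without a reference can be found in~\cite{DH}. We write $\Lambda$ for the empty string, $\preceq$ for the prefix relation, $[\sigma]$ for the cylinder of~$\sigma$, and $\mu$ for the uniform measure on~$\cs$. For a finite interval~$I$, the string $X\uh I$ lists the bits of~$X$ in~$I$. Strings and tuples are identified with integers. For a Turing functional~$\Phi$, the statement $\Phi^\sigma(k){\downarrow}$ means that the computation halts within $|\sigma|$ steps and queries only~$\sigma$.

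Let $(W_e)$ list the c.e.\ sets of strings, and let $W_{e,t}$ be the finite part of $W_e$ enumerated by stage~$t$. A sequence $G$ is \emph{on the boundary of} $W_e$ if every prefix of $G$ has an extension in $W_e$ but no prefix of $G$ is in~$W_e$. It is \emph{1-generic} if it is on the boundary of no~$W_e$. If $G_0\oplus G_1$ is 1-generic, then $G_0$ and $G_1$ are 1-generic and Turing incomparable.

A sequence has \emph{hyperimmune degree} if it computes a function that no computable function dominates, and \emph{hyperimmune-free degree} otherwise. Every 1-generic has hyperimmune degree. We call $X$ \emph{high} if $X'\geq_T\emptyset''$. By Martin's theorem, this holds if and only if $X$ computes a function dominating all computable functions. Two functions are \emph{eventually different} if they agree on only finitely many arguments.

For computable~$h$, a function is \emph{$h$-c.a.}\ if it has a computable approximation that changes at most $h(n)$ times on argument~$n$. It is \emph{$\omega$-c.a.}\ if it is $h$-c.a.\ for some computable~$h$. An \emph{$h$-Demuth test} is a sequence $(\U_n)$ of effectively open sets with $\mu(\U_n)\leq 2^{-n}$ whose indices are given by an $h$-c.a.\ function. A sequence \emph{passes} the test if it lies in only finitely many~$\U_n$, and it is \emph{$h$-Demuth random} if it passes all $h$-Demuth tests. Thus $h=0$ gives Martin-L\"of randomness, and Demuth randomness is $h$-Demuth randomness for all computable~$h$ at once. Tests with a fixed bound on the changes were studied by Figueira et al.~\cite{FHMNN}, under the weaker condition of avoiding some component.

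A Martin-L\"of random lies in only finitely many members of any uniformly effectively open sequence with summable measures (a \emph{Solovay test}). There is a nonempty $\Pi^0_1$ class of Martin-L\"of randoms, so by the hyperimmune-free basis theorem~\cite{JS} some Martin-L\"of random has hyperimmune-free degree. A sequence is \emph{weakly 2-random} if it lies in no null $\Pi^0_2$ class.

Hirschfeldt and Miller showed that a Martin-L\"of random which is not weakly 2-random computes a non-computable c.e.\ set \cite[Corollary 7.2.12]{DH}. Every non-computable c.e.\ set computes a 1-generic (see~\cite{Soa}). Hence:

\begin{fact}\label{fact:w2r}
A Martin-L\"of random sequence that is not weakly 2-random computes a 1-generic.
\end{fact}

For weakly 2-random sequences, we can ignore null sets of oracles.

\begin{lemma}\label{lem:transfer}
Let $\Psi$ be a $\{0,1\}$-valued Turing functional such that, for almost every~$Y$, $\Psi^Y$ is partial or 1-generic. If $X$ is weakly 2-random and $\Psi^X$ is total, then $\Psi^X$ is 1-generic.
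\end{lemma}

\begin{proof}
For each~$e$, the set of $Y$ such that $\Psi^Y$ is total and on the boundary of $W_e$ is a null $\Pi^0_2$ class.
\end{proof}

\section{Avoiding predictions vs.\ 1-genericity}

We first describe a probabilistic algorithm that almost never outputs an infinite non-generic sequence. By Fact~\ref{fact:w2r} and Lemma~\ref{lem:transfer}, it then remains to make sure that a given oracle does not leave the algorithm waiting forever. We do this in two ways.

\subsection{Fireworks on a common schedule}

In a fireworks argument \cite{RS,BPa,BP}, each requirement chooses at random a moment at which to stop and wait for a $\Sigma^0_1$ event. At most one choice is fatal, but which one depends on all the other random choices. We change this by letting one oracle-free construction, the \emph{schedule}, decide when each wait ends. It does so by a majority vote, and the fatal choice is then the same for all oracles. The price is that some oracles are sent on without having met the requirement. As in the method of~\cite{BDL}, a density argument shows that almost none of them is unlucky every time.

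We work in $(\cs)^\omega$ with the product measure, also written~$\mu$, and call the coordinates $Z_0,Z_1,\dots$ of a point $Z$ its \emph{columns}. A \emph{box} is a set obtained by prescribing finitely many bits. A \emph{hold} in column~$i$ is a pair $(i,\eta)$ with $\eta$ a string, and it \emph{contains} $Z$ if $\eta\preceq Z_i$. The schedule \emph{places} holds, at most one per stage. A hold is then \emph{pending} until it is \emph{lifted}, if that ever happens. It is lifted by being either \emph{completed} or \emph{cancelled}.

The schedule has two parameters.
\begin{itemize}
\item A computable sequence of finite sets $L_i$, each consisting of pairwise incomparable strings that begin with~$0$. We put $p_i=\sum_{\eta\in L_i}2^{-|\eta|}\leq 1/2$ and require $\sum_i p_i=\infty$.
\item A computable \emph{cancellation rule}. Given the history so far and a pending hold $(i,\eta)$, it may cancel the hold. In that case it returns a finite, possibly empty, set of pairwise incomparable proper extensions of~$\eta$. The part of $[\eta]$ that they do not cover is \emph{lost} in column~$i$.
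\end{itemize}

We computably assign to each column~$i$ an index $e_i$ and a box $\B_i$ that prescribes bits only in columns below~$i$, in such a way that for every index $e$ and box~$\B$,
\begin{equation}\label{eq:assign}
\sum\{p_i \mid (e_i,\B_i)=(e,\B)\}=\infty.
\end{equation}
To do so, cut $\omega$ into intervals on each of which the $p_i$ sum to at least~$1$, and list the pairs $(e,\B)$ with infinite repetition. Give the $k$-th pair to every $i$ in the $k$-th interval, replacing $\B$ by the whole space if it involves a column~$\geq i$.

\medskip\noindent\emph{The run of $Z$.} The run builds a string, initially~$\Lambda$, in steps $u=0,1,2,\dots$. If a hold $(i,\eta)$ containing $Z$ is placed at stage~$u$, then step~$u$ waits until this hold is lifted. If it is completed, say at stage~$v$, and the current string has an extension in $W_{e_i,v}$, then the current string is replaced by the least such extension. Every step that does not wait forever ends by appending a~$0$. The output $G(Z)$ is the union of the strings built.

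Note that cancelled holds have no effect on the output. Note also that $G(Z)$ is infinite unless $Z$ is contained in a hold that is never lifted.

Let $(i,\eta)$ be placed at stage $u<t$. We say that $Z$ is \emph{ready} for this hold at stage~$t$ if
\begin{itemize}
\item $\eta\preceq Z_i$,
\item every hold containing $Z$ and placed before stage~$u$ was lifted before stage~$t$, and
\item the string with which the run of $Z$ begins step~$u$ has an extension in $W_{e_i,t}$.
\end{itemize}
The set of such $Z$ is clopen, can be computed from the stages before~$t$, and increases with~$t$.

\medskip\noindent\emph{The schedule.} Column~$i$ has a queue of strings, initially~$L_i$. Each stage attends to one column, in a computable order in which every column occurs infinitely often. Suppose stage~$t$ attends to column~$i$.
\begin{enumerate}
\item If no hold of column~$i$ is pending, remove the first string $\eta$ from the queue and place the hold $(i,\eta)$. Do nothing if the queue is empty.
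\item If $(i,\eta)$ is pending and the set of $Z\in\B_i$ ready for it has measure at least $\frac12\mu(\B_i)2^{-|\eta|}$, complete it.
\item If $(i,\eta)$ is pending and this measure is smaller, consult the cancellation rule. If the rule cancels the hold, add the returned strings to the queue. If not, we say that the hold is \emph{renewed} at stage~$t$.
\end{enumerate}

In each column, the strings in the queue, the string of the pending hold, and the strings of the completed holds are at all times pairwise incomparable. In particular, the holds of a column that are never cancelled are pairwise disjoint. Since all these strings begin with~$0$, no hold of column~$i$ contains a point with $Z_i(0)=1$.

We call the schedule \emph{admissible} if, for each~$i$, only finitely many holds of column~$i$ are cancelled and the measure lost in column~$i$ is at most $p_i/2$. Each column then has only finitely many holds.

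\begin{lemma}\label{lem:main}
If the schedule is admissible, then for almost every~$Z$, the output $G(Z)$ is finite or 1-generic.
\end{lemma}

\begin{proof}
Fix~$e$, and let $\N$ be the set of $Z$ such that $G(Z)$ is infinite and on the boundary of~$W_e$. Suppose that $\mu(\N)>0$. By the density theorem there is a box $\B$ with $\mu(\N\mid\B)>15/16$. Let $J=\{i\mid (e_i,\B_i)=(e,\B)\}$.

\begin{claim}
For $i\in J$, every hold of column~$i$ is eventually lifted.
\end{claim}

\begin{proof}
Suppose that $(i,\eta)$ is placed at stage~$u$ and never lifted. Let $Z^*$ be $Z$ with the first bit of column~$i$ set to~$1$. Let $\A$ be the set of $Z$ such that the run of $Z^*$ reaches step~$u$ with a string that has an extension in~$W_e$. No hold of column~$i$ contains $Z^*$, so $\A$ does not depend on column~$i$. Neither does~$\B$. If $Z\in\N$ and $Z_i(0)=1$, then $Z\in\A$. Therefore
\[
\mu(\A\mid\B)=\mu\bigl(\A\mid\B\cap\{Z\mid Z_i(0)=1\}\bigr)\geq 1-2\cdot\tfrac1{16}=\tfrac78 .
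\]

Now take $Z\in\A$ with $\eta\preceq Z_i$. Every earlier hold of column~$i$ that contains $Z$ was cancelled, because completed holds are disjoint from $(i,\eta)$. So the runs of $Z$ and $Z^*$ reach step~$u$ with the same string, and $Z$ is ready for $(i,\eta)$ at all large stages. By independence, the points of $\B$ of this kind have measure at least $\frac78\mu(\B)2^{-|\eta|}$. The sets of ready points increase with time, so the hold is eventually completed by clause~2, a contradiction.
\end{proof}

For $i\in J$, let $\E_i$ be the union of the completed holds of column~$i$, and let $q_i=\mu(\E_i)$.

\begin{claim}
For $i\in J$, we have $p_i/2\leq q_i\leq 1/2$ and $\mu(\E_i\setminus\N\mid\B)\geq q_i/2$.
\end{claim}

\begin{proof}
The column has finitely many holds and all are lifted, so its queue is eventually empty. Thus $q_i$ is $p_i$ minus the lost measure, which gives the first assertion. If $Z$ is ready for a hold at the stage when that hold is completed, then $G(Z)$ has a prefix in~$W_e$, so $Z\notin\N$. Summing the bound in clause~2 over the completed holds gives the second assertion.
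\end{proof}

By \eqref{eq:assign}, there is a finite $F\subseteq J$ such that $S=\sum_{i\in F}q_i$ lies in $[\frac14,\frac34]$. The events $\B$ and $\E_i$, for $i\in F$, depend on disjoint sets of columns, so they are independent. By inclusion--exclusion,
\[
1-\mu(\N\mid\B)\ \geq\ \sum_{i\in F}\mu(\E_i\setminus\N\mid\B)-\sum_{\substack{i,j\in F\\ i<j}}q_iq_j\ \geq\ \frac{S-S^2}{2}\ \geq\ \frac3{32}.
\]
This contradicts the choice of~$\B$.
\end{proof}

\subsection{How many changes are needed?}

If nothing is ever cancelled, an oracle can only get stuck at the last hold of some column. It therefore has just one string to avoid in each column.

\begin{theorem}\label{thm:blocks}
Let $(I_n)$ be a computable partition of $\omega$ into consecutive nonempty finite intervals, and let $h$ be computable with $\sum_n h(n)2^{-|I_n|}=\infty$. There is an $h$-c.a.\ function $n\mapsto b_n$, with $b_n$ a string of length $|I_n|$, such that every Martin-L\"of random $X$ with $X\uh I_n\neq b_n$ for all but finitely many~$n$ computes a 1-generic.
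\end{theorem}

\begin{proof}
Let $L_n$ consist of the lexicographically first $\min(h(n),2^{|I_n|-1})$ strings of length~$|I_n|$. They all begin with~$0$, and the numbers $p_n=\min(h(n)2^{-|I_n|},1/2)$ have infinite sum. Use the rule that never cancels, which gives an admissible schedule. Let $b_n$ be the string of the last hold placed in column~$n$, or $0^{|I_n|}$ if there is none. The obvious approximation to~$b_n$, starting from $0^{|I_n|}$, changes at most $|L_n|\leq h(n)$ times.

Let $\Psi^Y$ be the output of the run on the point whose $n$-th column is $(Y\uh I_n)0^\omega$. A run reads only the first $|I_n|$ bits of column~$n$, so $\Psi^Y$ has the same distribution as $G(Z)$. By Lemma~\ref{lem:main}, $\Psi^Y$ is partial or 1-generic for almost every~$Y$.

Let $X$ be as in the statement. By Fact~\ref{fact:w2r}, we may assume that $X$ is weakly 2-random. After changing finitely many bits, we may also assume that $X\uh I_n\neq b_n$ for all~$n$. A hold that is never lifted is the last one of its column, so $\Psi^X$ is total. By Lemma~\ref{lem:transfer}, it is 1-generic.
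\end{proof}

The proof in~\cite{BP} uses tests with on the order of $2^n$ changes at level~$n$. We can now give the exact condition.

\begin{corollary}\label{cor:threshold}
For a computable function~$h$, the following are equivalent.
\begin{itemize}
\item[(i)] $\sum_n h(n)2^{-n}=\infty$.
\item[(ii)] Every $h$-Demuth random sequence computes a 1-generic.
\item[(iii)] Every $h$-Demuth random sequence has hyperimmune degree.
\end{itemize}
\end{corollary}

\begin{proof}
Assume (i), and apply Theorem~\ref{thm:blocks} with $|I_n|=n+1$. The sets $\{Y\mid Y\uh I_n=b_n\}$ form an $h$-Demuth test, and every $h$-Demuth random is Martin-L\"of random. This gives~(ii), which implies~(iii).

Suppose now that the sum converges, and consider an $h$-Demuth test. Enumerate every version of its $n$-th component, stopping if its measure is about to exceed $2^{-n}$. The final version is not affected by this. The union of these versions is effectively open, uniformly in~$n$, and has measure at most $(h(n)+1)2^{-n}$. These unions form a Solovay test. So every Martin-L\"of random is $h$-Demuth random, including those of hyperimmune-free degree, and (iii) fails.
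\end{proof}

Long blocks give two further consequences.

\begin{corollary}\label{cor:wtt}
Let $X$ be Martin-L\"of random. If some $d\leq_{wtt}X$ is eventually different from every $\omega$-c.a.\ function, then $X$ computes a 1-generic.
\end{corollary}

\begin{proof}
Let $d=\Delta^X$, with use bounded by a computable function~$u$. Put $m_0=0$, and computably choose $m_{n+1}>m_n$ greater than $u(\sigma)$ for all $\sigma$ of length~$m_n$. Apply Theorem~\ref{thm:blocks} with $I_n=[m_n,m_{n+1})$ and $h(n)=2^{|I_n|}$. For $|\sigma|=m_n$, let $c(\sigma)=\Delta^{\sigma b_n0^\omega}(\sigma)$ if this converges. Let $c$ be $0$ in all other cases. Each guess at $b_n$ causes at most two changes in the approximation to $c(\sigma)$, so $c$ is $\omega$-c.a. Whenever $X\uh I_n=b_n$, the functions $c$ and $d$ agree on $X\uh m_n$. So this happens only finitely often.
\end{proof}

If $X$ is Demuth random, then $d(n)=X\uh n$ satisfies the hypothesis of Corollary~\ref{cor:wtt}. The theorem of Bienvenu and Porter is thus a special case.

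\begin{corollary}\label{cor:dim}
The set of Martin-L\"of random sequences that compute no 1-generic has Hausdorff dimension~$0$.
\end{corollary}

\begin{proof}
Let $m_0=0$ and $m_{n+1}=(n+1)(m_n+n+1)$. Apply Theorem~\ref{thm:blocks} with $I_n=[m_n,m_{n+1})$ and $h(n)=2^{|I_n|}$. Every member of the set lies in $\{Y\mid Y\uh I_n=b_n\}$ for infinitely many~$n$, and this is a union of $2^{m_n}$ cylinders of length~$m_{n+1}$. For every $s>0$, the series $\sum_n 2^{m_n-sm_{n+1}}$ converges, so the set has $s$-dimensional Hausdorff measure~$0$.
\end{proof}

In comparison, the Martin-L\"of randoms that are not Demuth random have Hausdorff dimension~$1$. Indeed, write Chaitin's $\Omega$ along an infinite computable set of density~$0$, and fill the other positions with any sequence random relative to~$\Omega$. The result is Martin-L\"of random by van Lambalgen's theorem, and it fails a Demuth test because $n\mapsto\Omega\uh n$ is $\omega$-c.a. By the mass distribution principle, these sequences form a set of dimension~$1$.

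\subsection{Weak truth-table vs.\ Turing reductions}

The hypothesis of Corollary~\ref{cor:wtt} refers to a bound on the use. We shall see in Corollary~\ref{cor:high} that this bound cannot simply be dropped. It can be dropped if $d$ avoids all $\Delta^0_2$ functions.

\begin{theorem}\label{thm:delta2}
Let $X$ be Martin-L\"of random. If some $d\leq_T X$ is eventually different from every $\Delta^0_2$ function, then $X$ computes a 1-generic.
\end{theorem}

The new difficulty is that the lengths of the blocks depend on the oracle. A hold that is shorter than the oracle's block does not predict a value of~$d$, so the oracle cannot safely wait at it. We cancel and subdivide a hold when this affects many oracles, and otherwise let the few affected oracles give up waiting. Acting only when enough measure has accumulated is the device that is used in~\cite{BP} to turn differences of open sets into Demuth tests.

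\begin{proof}
By Fact~\ref{fact:w2r}, we may assume that $X$ is weakly 2-random. Let $d=\Delta^X$.

We parse an arbitrary $Y\in\cs$ as $\rho_0r_0\rho_1r_1\cdots$. Let $\sigma_0=\Lambda$. Given $\sigma_i$, let $\rho_i$ be the shortest string such that $\sigma_i\rho_i\preceq Y$ and $\Delta^{\sigma_i\rho_i}(\tuple{i,\sigma_i}){\downarrow}$. Let $r_i$ consist of the next $i+1$ bits of~$Y$, and put $\sigma_{i+1}=\sigma_i\rho_ir_i$. Let $\D$ be the set of $Y$ for which all the $\rho_i$ exist, and note that $X\in\D$. For $Y\in\D$, define $Z(Y)\leq_T Y$ by
\[
Z(Y)_i=\rho_i\ r_i(i)\ r_{i+1}(i)\ r_{i+2}(i)\cdots .
\]

\begin{claim}
For every Borel set $\A$, we have $\mu\{Y\in\D\mid Z(Y)\in\A\}\leq\mu(\A)$.
\end{claim}

\begin{proof}
Each bit of $Y$ is sent to a position that is determined by the preceding bits, and no position is used twice. Given a box prescribing $k$ bits, consider the martingale that starts with capital~$1$ and, whenever the next bit is going to a prescribed position, bets everything on the prescribed value. It reaches $2^k$ on every $Y\in\D$ with $Z(Y)$ in the box, so these $Y$ have measure at most $2^{-k}$. Open sets are countable disjoint unions of boxes, and the general case follows by outer regularity.
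\end{proof}

We now define the schedule. Let $L_i$ consist of the single string~$0$, so that $p_i=1/2$. Put
\[
\K_t(i,\eta)=\{Y\mid \rho_i \text{ exists},\ |\sigma_i\rho_i|\leq t,\text{ and }\rho_i\text{ properly extends }\eta\}.
\]
This clopen set is computable from $t,i,\eta$ and increases with~$t$. When consulted at stage~$t$, the rule cancels $(i,\eta)$ if and only if
\begin{equation}\label{eq:cancel}
\mu(\K_t(i,\eta))>2^{-i}2^{-|\eta|}.
\end{equation}
This can only happen if $t>|\eta|$. The rule then returns all extensions of $\eta$ of length~$t$, with one exception: if $2^{i+2}-1$ proper prefixes of $\eta$ have already been cancelled in column~$i$, it returns nothing.

\begin{claim}
This schedule is admissible.
\end{claim}

\begin{proof}
The strings that ever enter the queue of column~$i$ form a finitely branching tree of bounded depth, so there are finitely many.

To each cancelled hold $(i,\eta)$, associate the set $\K_t(i,\eta)$, where $t$ is the stage of its cancellation. For fixed~$i$, these sets are pairwise disjoint. This is clear for incomparable strings. If $\eta'$ is a descendant of $\eta$ in the tree, then $|\eta'|\geq t$. Every member of $\K_t(i,\eta)$ has $|\rho_i|\leq t$, so its $\rho_i$ cannot properly extend~$\eta'$.

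By \eqref{eq:cancel}, the sum of $2^{-|\eta|}$ over the cancelled holds of column~$i$ is therefore at most~$2^i$. Every lost point lies in $2^{i+2}$ of the corresponding cylinders. So the lost measure is at most $1/4=p_i/2$.
\end{proof}

Say that $Y$ \emph{abandons} the hold $(i,\eta)$ if $Y\in\K_t(i,\eta)$ for some stage~$t$ at which this hold is renewed. If $Y\in\D$ abandons a hold, then that hold contains $Z(Y)$.

\begin{claim}
For almost every~$Y$, there are only finitely many columns in which $Y$ abandons a hold that is never cancelled.
\end{claim}

\begin{proof}
Inequality \eqref{eq:cancel} fails at each stage at which $(i,\eta)$ is renewed, and the sets $\K_t(i,\eta)$ increase. So the set of $Y$ that abandon $(i,\eta)$ has measure at most $2^{-i}2^{-|\eta|}$. The holds of column~$i$ that are never cancelled have pairwise incomparable strings, so together they contribute measure at most $2^{-i}$. Now apply the Borel--Cantelli lemma.
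\end{proof}

\begin{claim}
There is an $i_0$ such that $X$ abandons every hold of a column $i\geq i_0$ that contains $Z(X)$ and is never lifted.
\end{claim}

\begin{proof}
Let $\eta_i$ be the string of the last hold of column~$i$. The map $i\mapsto\eta_i$ is $\Delta^0_2$. Hence so is the function $c$ with $c(\tuple{i,\sigma})=\Delta^{\sigma\eta_i}(\tuple{i,\sigma})$ when this converges, and value $0$ otherwise. Choose $i_0$ so that $c(\tuple{i,\sigma})\neq d(\tuple{i,\sigma})$ for all $i\geq i_0$ and all~$\sigma$.

Let $i\geq i_0$, and suppose that $(i,\eta)$ contains $Z(X)$ and is never lifted. Then $\eta=\eta_i$. In the parsing of~$X$, the string $\rho_i$ is comparable with~$\eta$, since both are prefixes of $Z(X)_i$. If $\rho_i\preceq\eta$, then $c$ and $d$ agree on $\tuple{i,\sigma_i}$, which is impossible. So $\rho_i$ properly extends~$\eta$, and $X\in\K_t(i,\eta)$ for all large~$t$. The hold is renewed infinitely often, so $X$ abandons it.
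\end{proof}

Define a functional $\Psi$ as follows. With oracle~$Y$, it carries out the run of $Z(Y)$ with three changes.
\begin{itemize}
\item Before step~$u$, it waits for $\rho_u$ to be found. Thus $\Psi^Y$ is partial if $Y\notin\D$.
\item It ignores all holds of the columns below~$i_0$.
\item While waiting at a hold, it follows the schedule stage by stage. If it sees that $Y$ abandons the hold, it stops waiting and treats the hold as cancelled.
\end{itemize}
By the last claim, $\Psi^X$ is total.

Let $Y\in\D$, and let $F$ be the set of $i$ such that either $i<i_0$ or $Y$ abandons a hold of column~$i$ that is never cancelled. Let $Z'$ be $Z(Y)$ with the first bit of each column in $F$ set to~$1$. We check that $\Psi^Y=G(Z')$. Holds that are eventually cancelled affect neither computation. In a column outside~$F$, the two computations treat all other holds alike. In a column $i\in F$, no hold contains~$Z'$, while at most one hold that is never cancelled contains $Z(Y)$, and $\Psi^Y$ ignores or abandons that one.

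For almost every~$Y\in\D$, the set $F$ is finite. By Lemma~\ref{lem:main}, the points $Z$ that have a finite modification with infinite non-generic output form a null set. By the first claim, $Z(Y)$ is outside this set for almost every $Y\in\D$. So $\Psi^Y$ is partial or 1-generic for almost every~$Y$, and $\Psi^X$ is 1-generic by Lemma~\ref{lem:transfer}.
\end{proof}

Recall that $f$ is \emph{diagonally non-computable (DNC) relative to~$\emptyset'$} if $f(j)\neq\Phi_j^{\emptyset'}(j)$ whenever the latter is defined.

\begin{corollary}\label{cor:dnc}
Every Martin-L\"of random sequence that computes a DNC function relative to $\emptyset'$ computes a 1-generic.
\end{corollary}

\begin{proof}
We use a standard conversion (see~\cite{KMS}). Let $f$ be DNC relative to~$\emptyset'$. Computably choose $j(k,n)$ so that $\Phi^{\emptyset'}_{j(k,n)}(j(k,n))$ is entry number $k$ of the tuple $\Phi_k^{\emptyset'}(n)$, when this exists. Then $d(n)=\tuple{f(j(0,n)),\dots,f(j(n,n))}$ differs from $\Phi_k^{\emptyset'}(n)$ for all $n\geq k$, and Theorem~\ref{thm:delta2} applies.
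\end{proof}

The randomness hypothesis is needed here. Khan and Miller~\cite{KM} showed that relative to any oracle there is a DNC function of minimal degree, and a minimal degree bounds no 1-generic.

\section{Fast-growing functions vs.\ 1-genericity}

Sufficiently fast growth produces a 1-generic with no help from randomness. Downey, Jockusch, and Stob~\cite{DJS} showed that it is enough to compute a function that no $\omega$-c.a.\ function dominates. In the other direction, Sacks's minimal degree below $\emptyset'$ is hyperimmune and bounds no 1-generic, and by Cooper's jump inversion theorem~\cite{Coo} there are high minimal degrees. These examples say nothing about random sequences, whose degrees are never minimal.

We prove an analogue of Cooper's theorem inside $\Pi^0_1$ classes, in which minimality is required only among the hyperimmune degrees. The proof combines forcing with $\Pi^0_1$ classes~\cite{JS}, the splitting method of Spector and Sacks, and Friedberg's method of coding into the jump. For earlier results on jump inversion inside $\Pi^0_1$ classes and on the jumps of weakly 2-random sequences, see Barmpalias, Downey, and Ng~\cite{BDN}.

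\begin{theorem}\label{thm:basis}
Let $\P$ be a nonempty $\Pi^0_1$ class with no computable member, and let $C\geq_T\emptyset''$. There is an $X\in\P$ with $X\oplus\emptyset'\equiv_T C$ such that every function $g\leq_T X$ satisfies one of the following.
\begin{itemize}
\item[(i)] $X\leq_T g$.
\item[(ii)] There are a $\Pi^0_1$ class $\R\subseteq\P$, a functional $\Phi$ total on every member of~$\R$, and some $Z\in\R$ with $g=\Phi^Z$. In particular, by compactness, $g$ is bounded by a computable function.
\end{itemize}
\end{theorem}

The idea is to ask, before fixing each bit of~$X$, whether the output of a given functional would reveal that bit. If the answer is always yes, we get~(i). If it is ever no, then the functional is either partial somewhere on the right-hand side, and we go there, or it is total on the right-hand side, and we go left and imitate one of its outputs. Choosing between these options takes~$\emptyset''$, but the choice is recorded in the next bit of~$X$.

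\begin{proof}
Call two partial functions \emph{compatible} if they agree wherever both are defined. Say that $\Phi_e$ \emph{separates} two $\Pi^0_1$ classes $\R_0$ and $\R_1$ if there are no $Y\in\R_0$ and $Z\in\R_1$ with $\Phi_e^Y$ and $\Phi_e^Z$ compatible. The pairs $(Y,Z)$ that witness the failure of separation form a $\Pi^0_1$ class. So $\emptyset'$ decides separation, and by compactness the projection of this class to the first coordinate is a $\Pi^0_1$ class, uniformly in the indices.

At the beginning of stage~$s$, we have a string $\sigma_s$ of length~$s$ and indices for $\Pi^0_1$ classes
\[
\P=\Q_0\supseteq\Q_1\supseteq\dots\supseteq\Q_m\qquad\text{with }\ \Q_m\cap[\sigma_s]\neq\emptyset .
\]
Each $e<m$ is marked either \emph{active} or \emph{retired}. We start with $\sigma_0=\Lambda$ and $m=0$. At stage~$s$, write $\sigma=\sigma_s$ and follow the first case that applies.

\medskip\noindent Case 1: For some active $e<m$, $\Phi_e$ does not separate $\R_0=\Q_e\cap[\sigma0]$ and $\R_1=\Q_e\cap[\sigma1]$. Take the least such~$e$, and say that it \emph{acts}.
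\begin{itemize}
\item[(a)] If $\Phi_e$ is total on every member of $\R_1$, put $\sigma_{s+1}=\sigma0$ and redefine
\[
\Q_{e+1}=\{Y\in\R_0\mid \Phi_e^Y\text{ is compatible with }\Phi_e^Z\text{ for some }Z\in\R_1\}.
\]
\item[(b)] Otherwise, put $\sigma_{s+1}=\sigma1$ and redefine $\Q_{e+1}=\{Z\in\R_1\mid\Phi_e^Z(n){\uparrow}\}$, for the least $n$ that makes this class nonempty.
\end{itemize}
In both subcases, mark $e$ retired, reset $m$ to $e+1$, and discard the later classes and marks.

\medskip\noindent Case 2: $\Q_m$ meets both $[\sigma0]$ and $[\sigma1]$. Put $\sigma_{s+1}=\sigma\,C(k)$, where $k$ is the number of earlier stages at which Case~2 applied. Let $\Q_{m+1}=\Q_m$, mark $m$ active, and increase $m$ by one.

\medskip\noindent Case 3: Otherwise, let $\sigma_{s+1}$ be the unique one-bit extension of $\sigma$ whose cylinder meets~$\Q_m$.

\medskip In each case the last class of the new chain meets $[\sigma_{s+1}]$, so the construction can continue. Let $X=\bigcup_s\sigma_s$.

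\begin{claim}
Case~2 applies infinitely often. For each~$e$, the class $\Q_e$ and the mark of~$e$ are eventually defined and constant, and $X$ belongs to the final~$\Q_e$.
\end{claim}

\begin{proof}
Only Case~2 creates active indices, and Case~1 lowers their number. So if Case~2 applied finitely often, then Case~3 would apply at all stages from some $s$ on, with a fixed class~$\Q_m$. Then $\Q_m\cap[\sigma_s]$ would be a $\Pi^0_1$ class with exactly one member. That member would be computable, contrary to our assumption on~$\P$.

For the second assertion, suppose inductively that from some stage on, $m\geq e$ and no index below $e$ acts. Then $\Q_e$ no longer changes. If $e$ is not yet marked, it becomes active at the next occurrence of Case~2. After that it acts at most once. So eventually $m\geq e+1$ and no index below $e+1$ acts. Finally, the last version of $\Q_e$ is closed and meets $[\sigma_s]$ for all large~$s$, so it contains~$X$.
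\end{proof}

In particular, $X\in\Q_0=\P$.

\begin{claim}
$X\oplus\emptyset'\equiv_T C$.
\end{claim}

\begin{proof}
The oracle $\emptyset'$ decides which case applies at each stage and which index acts. The condition in subcase~(a) says that $\{Z\in\R_1\mid\Phi_e^Z(n){\uparrow}\}$ is empty for every~$n$, so it is $\Pi^0_2$. Hence $C$ computes the construction, and $X\oplus\emptyset'\leq_T C$.

Conversely, $X\oplus\emptyset'$ can retrace the construction. In Case~1, the bit $X(s)$ tells which subcase was taken, and in subcase~(b) the number $n$ can be found using~$\emptyset'$. In Case~2, we read $C(k)=X(s)$. Since Case~2 applies infinitely often, this recovers all of~$C$.
\end{proof}

\begin{claim}
If $g=\Phi_e^X$ is total, then (i) or (ii) holds.
\end{claim}

\begin{proof}
Suppose first that the final mark of $e$ is ``retired'', and consider the last stage at which $e$ acts. The class $\Q_{e+1}$ defined then is final, so it contains~$X$. As $g$ is total, subcase~(a) was taken. So $g$ is compatible with $\Phi_e^Z$ for some $Z\in\R_1$, and $\Phi_e$ is total on~$\R_1$. Thus $g=\Phi_e^Z$, and (ii) holds.

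Suppose now that from stage $s_0$ on, $e$ is active and $\Q_e$ is constant. No index $\leq e$ acts at these stages. So $\Phi_e$ separates $\Q_e\cap[\sigma_s0]$ and $\Q_e\cap[\sigma_s1]$ for every $s\geq s_0$. Any $Y\neq X$ in $\Q_e\cap[\sigma_{s_0}]$ branches off from $X$ at some such $\sigma_s$, so $\Phi_e^Y$ is incompatible with~$g$. Hence $X$ is the only member of
\[
\{Y\in\Q_e\cap[\sigma_{s_0}]\mid\Phi_e^Y\text{ is compatible with }g\}.
\]
This is a $\Pi^0_1$ class relative to~$g$, so $X\leq_T g$.
\end{proof}

The theorem follows from the three claims.
\end{proof}

\begin{corollary}\label{cor:high}
Every nonempty $\Pi^0_1$ class $\P$ with no computable member contains a high $X\leq_T\emptyset''$ such that
\begin{itemize}
\item[(a)] every $Y<_T X$ has hyperimmune-free degree, and
\item[(b)] $X$ computes no 1-generic.
\end{itemize}
If $\P$ contains only Martin-L\"of randoms, then moreover
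\begin{itemize}
\item[(c)] $X$ is weakly 2-random,
\item[(d)] $X$ computes a function eventually different from every $\omega$-c.a.\ function, and
\item[(e)] every non-computable $Y\leq_T X$ is Turing equivalent to a Martin-L\"of random.
\end{itemize}
\end{corollary}

\begin{proof}
Take $C=\emptyset''$ in Theorem~\ref{thm:basis}. Then $X'\geq_T X\oplus\emptyset'\equiv_T\emptyset''$, so $X$ is high. If $g\leq_T Y<_T X$, then (i) fails for~$g$, so $g$ is computably bounded. This proves~(a). If $G_0\oplus G_1\leq_T X$ were 1-generic, then $G_0<_T X$ would have hyperimmune degree. This proves~(b), and (c) follows by Fact~\ref{fact:w2r}.

For (d), let $f\leq_T X$ dominate all computable functions, and put $d(n)=X\uh f(n)$. Let $c$ be $h$-c.a. Let $\U_n$ be the union of the cylinders $[\tau]$ such that $|\tau|\geq n+h(n)$ and $\tau$ appears in the approximation to $c(n)$. Then $\mu(\U_n)\leq(h(n)+1)2^{-n-h(n)}\leq 2^{-n}$. So for all large $n$ we have both $X\notin\U_n$ and $f(n)\geq n+h(n)$, and hence $d(n)\neq c(n)$.

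For (e), apply the theorem to $g=Y$. In case~(i), $Y\equiv_T X$. In case~(ii), we make $\Phi$ total on all oracles by outputting $0$ when the oracle is seen to leave~$\R$. This gives $Y\leq_{tt}Z$, where $Z\in\P$ is Martin-L\"of random. Demuth's theorem~\cite{Dem} states that a non-computable set which is truth-table reducible to a Martin-L\"of random is Turing equivalent to one.
\end{proof}

Applied to the class of completions of Peano arithmetic, the corollary also gives a high PA degree that bounds no 1-generic.

\section{Conclusion}

The table below collects what is now known about a Martin-L\"of random sequence $X$ under various additional hypotheses.

\begin{center}
\small
\begin{tabular}{|l|c|c|}
\hline
Hypothesis on $X$ & Computes a 1-generic? & Reference\\
\hline
$h$-Demuth random, $\sum_n h(n)2^{-n}=\infty$ & always & Cor.~\ref{cor:threshold}\\
$h$-Demuth random, $\sum_n h(n)2^{-n}<\infty$ & not always & Cor.~\ref{cor:threshold}\\
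\hline
some $d\leq_{wtt}X$ avoids all $\omega$-c.a.\ functions & always & Cor.~\ref{cor:wtt}\\
some $d\leq_{T}X$ avoids all $\Delta^0_2$ functions & always & Thm.~\ref{thm:delta2}\\
some $d\leq_{T}X$ avoids all $\omega$-c.a.\ functions & not always & Cor.~\ref{cor:high}\\
\hline
some $f\leq_T X$ is dominated by no $\omega$-c.a.\ function & always & \cite{DJS}\\
some $f\leq_T X$ dominates all computable functions & not always & Cor.~\ref{cor:high}\\
\hline
\end{tabular}
\end{center}

\noindent Here ``avoids'' means ``is eventually different from''. In each row marked ``not always'', the counterexample is weakly 2-random.

We have not obtained an exact degree-theoretic description of the random sequences that compute a 1-generic. Corollary~\ref{cor:high} rules out the most natural candidate, and we leave open whether there is another.

\end{document}
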